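# Short proofs of the finiteness and target-before-source theorems for maximal green sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brüstle, Hermes, Igusa and Todorov proved that a valued quiver of tame mutation type has finitely many $r$-reddening sequences for each $r$. They also proved that a maximal green sequence of an acyclic valued quiver mutates the target of an arrow of infinite type before its source. We derive both theorems, at full strength, from one counting identity, obtained by moving the initial seed along a bi-infinite sequence of source mutations. The proofs use only sign-coherence and linear algebra. They also bound the length of an $r$-reddening sequence linearly in $r$.

## 1. Introduction

A valued quiver $Q$ on $\{1,\dots,n\}$ is given by an integer matrix $B=(b_{kl})$ such that $DB$ is skew-symmetric, where $D=\operatorname{diag}(d_1,\dots,d_n)$ and all $d_k>0$. There is an arrow $k\to l$ when $b_{kl}>0$. It is of *infinite type* when $|b_{kl}b_{lk}|\ge4$.

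Mutating $\binom BI$ produces matrices $\binom{B'}{C}$. The *c-vector* of a mutation at $l$ is column $l$ of $C$ just before that mutation. The mutation is *green* if this vector is $\ge0$ and *red* if it is $\le0$. A mutation sequence is *$r$-reddening* if it has exactly $r$ red mutations and ends with $C\le0$. A *maximal green sequence* is a $0$-reddening sequence.

For acyclic $Q$, let $A$ be the Cartan matrix, with $a_{kk}=2$ and $a_{kl}=-|b_{kl}|$ for $k\ne l$. We call $Q$ *Dynkin* if $DA$ is positive definite; such a quiver may be disconnected. We call $Q$ *tame* if it is connected and $DA$ is positive semidefinite and singular.

**Theorem A (finiteness).** *Let $Q$ be mutation equivalent to a tame acyclic valued quiver. There are constants $\alpha,\beta$ such that every $r$-reddening sequence of $Q$ has length at most $\alpha r+\beta$. In particular, $Q$ has finitely many $r$-reddening sequences for each $r$, and finitely many maximal green sequences.*

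**Theorem B (target before source).** *Let $Q$ be any valued quiver.*

1. *Let $j\to i$ be of infinite type. If the c-vectors $e_i$ and $e_j$ both occur in a run of consecutive green mutations, such as the green tail of a reddening sequence, then $e_i$ occurs first.*
2. *A maximal green sequence never mutates at the source of an arrow of infinite type of the current quiver.*
3. *If $Q$ is acyclic and $j\to i$ is of infinite type, then every maximal green sequence mutates at $i$ before it mutates at $j$.*

### Previous proofs

Apart from the linear bound, these results are due to Brüstle, Hermes, Igusa and Todorov [BHIT, Theorems 4.3.9 and 3.2.2, Corollaries 3.3.2 and 3.3.4]. Finiteness of the set of maximal green sequences of an acyclic affine quiver was proved earlier in [BDP].

The finiteness proof in [BHIT] uses cluster categories of hereditary algebras, domains of semi-invariants, and the virtual stability and c-vector theorems. It treats the two sides of the hyperplane of the null root separately, and it reaches non-acyclic quivers through the Rotation Lemma. Igusa and Zhou [IZ] give a shorter argument for paths of silting objects in the derived category. It uses the structure of tubes, a type-by-type bound on the number of regular summands, and the sincerity of distant transjective modules. Applying it to quiver mutation also requires categorification.

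For Theorem B, [BHIT] use an induction over rank-two preinjective roots, together with cluster-tilted algebras for part 3. Liu and Pan [LP] give a combinatorial proof, valid for a larger class of matrices. It combines the Rotation Lemma, the rank-two case, and the theorem that maximal green sequences pass to full subquivers, due for quivers to Muller [M].

### What is new

We attach a set of integers $S(u)$ to each seed $u$. Identity (7) below relates these sets to the colours of mutations, and both theorems follow from it.

* For an arrow of infinite type, $S(u)$ is a pair of consecutive integers that moves by at most one at each mutation. Theorem B(1) becomes a discrete intermediate value theorem. Neither a restriction theorem for subquivers nor a list of rank-two roots is needed.
* In tame type, once the initial seed is moved far enough back, $\min S(u)$ can decrease only at a red mutation. This gives Theorem A without modules, categories, semi-invariants, any classification, or the Rotation Lemma.

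The linear bound is not stated in [BHIT] or [IZ].

Several ideas are borrowed. The function $\min S$ is a combinatorial counterpart of the transjective degree of [IZ], which builds on [BDP]. Cutting a path into green pieces is also from [IZ]. Recursion (6) is, up to sign, that of Ringel's cluster-additive functions [R]; see [CSL] for its tropical meaning. Section 2 is known material, which we prove in full so that no lemma of [BHIT] is assumed.

### What is assumed

We use two published facts. Both are also inputs to [BHIT].

**(SC)** *Every column of every c-matrix $C$, and every column of $C^{-1}$, is $\ge0$ or $\le0$.* This is sign-coherence of c-vectors and g-vectors [GHKK, Corollary 5.5 and Theorem 5.11], since the g-matrix is $(DC^{-1}D^{-1})^\top$ by [NZ].

**(N)** *If $Q$ is tame, then $\ker A$ is spanned by a vector $\delta$ with all entries positive* [K, Chapter 4]. Consequently, deleting any vertex leaves a Dynkin quiver.

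## 2. Changing the initial seed

*Seeds* are the vertices of the $n$-regular tree with edges labelled $1,\dots,n$. The neighbours of a seed $t$ are the seeds $\mu_kt$, and $t$ carries a matrix $B_t=(b^t_{kl})$, with $B_{\mu_kt}=\mu_kB_t$. A mutation sequence is a path in this tree, possibly with backtracking.

Let $C^t_u$ be the c-matrix obtained by mutating $\binom{B_t}{I}$ from $t$ to $u$. We call $t$ the *base*. The colour of a step depends on the base, and $r_t(\gamma)$ denotes the number of steps of a path $\gamma$ that are red for the base $t$. A step that ends at the base is red.

Put $[a]_+=\max(a,0)$. For $\varepsilon=\pm1$, let $X^\varepsilon_{t,k}$ agree with $I$ outside row $k$. In row $k$, its diagonal entry is $-1$ and its other entries are $[\varepsilon b^t_{kl}]_+$. Direct computation gives
$$(X^\varepsilon_{t,k})^2=I,\qquad X^\varepsilon_{\mu_kt,k}=X^{-\varepsilon}_{t,k},\qquad X^+_{t,k}X^-_{t,k}=I+e_ke_k^\top B_t .$$
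If column $l$ of $C^t_u$ has sign $\varepsilon$ and $X=X^\varepsilon_{u,l}$, then the mutation rule reads
$$C^t_{\mu_lu}=C^t_uX,\qquad DB_{\mu_lu}=X^\top DB_uX. \tag{1}$$

Both $X$ and $DXD^{-1}$ lie in $GL_n(\mathbb Z)$. Hence, for $C=C^t_u$, both $C$ and $DCD^{-1}$ lie in $GL_n(\mathbb Z)$, and $DB_u=C^\top DB_tC$. If $Ce_l=\pm e_k$, the first fact forces $d_k=d_l$. Row $l$ of the second then gives
$$Ce_l=\varepsilon e_k\quad\Longrightarrow\quad e_l^\top B_u=\varepsilon\, e_k^\top B_tC. \tag{2}$$
In particular, if $C=\pm P$ for a permutation matrix $P$, then $B_u=P^{-1}B_tP$, and so
$$PX^+_{u,l}=X^+_{t,k}P\qquad\text{whenever }Pe_l=e_k. \tag{3}$$

Part (b) of the next lemma is [NZ, Proposition 1.4]. See also [BHIT, §2.1] and [LP, §3].

**Lemma 1.** *Let $t'=\mu_kt$, and let $\varepsilon(u)=\pm1$ be the sign of column $k$ of $(C^t_u)^{-1}$.*

(a) *The sign $\varepsilon$ changes across a step $u\to u'$ if and only if its c-vector for the base $t$ is $\pm e_k$. That c-vector is then $\varepsilon(u)e_k$.*

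(b) *$C^{t'}_u=X^{-\varepsilon(u)}_{t,k}C^t_u$.*

(c) *For a path $\gamma$ from $u$ to $v$, we have $r_{t'}(\gamma)-r_t(\gamma)=\tfrac12\big(\varepsilon(u)-\varepsilon(v)\big)$.*

*Proof.* A matrix $X=X^\pm_{\bullet,k}$ changes only coordinate $k$ of a column vector, and $Xe_k=-e_k$. So if $w$ and $Xw$ are nonzero and sign-coherent, they have opposite signs exactly when $w\in\mathbb Re_k$.

Let $u'=\mu_lu$ and $C=C^t_u$. We have $(C^t_{u'})^{-1}=X^\pm_{u,l}C^{-1}$. By the observation, $\varepsilon$ changes exactly when $C^{-1}e_k=\pm e_l$, and this sign is then $\varepsilon(u)$. This proves (a).

Part (b) holds for $u=t$, since $C^{t'}_t=X^+_{t',k}=X^-_{t,k}$. Assume it for $u$. By the observation, the step $u\to u'$ has different colours for $t$ and $t'$ exactly when $Ce_l=\pm e_k$.

If the colours agree, then $\varepsilon(u')=\varepsilon(u)$ and both c-matrices are multiplied on the right by the same matrix. So (b) holds for $u'$.

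If they differ, then (b) for $u'$ says $X^-_{t,k}CX^-_{u,l}=X^+_{t,k}CX^+_{u,l}$. Equivalently,
$$(I+e_ke_k^\top B_t)\,C=C\,(I+e_le_l^\top B_u),$$
which follows from (2). This proves (b).

Thus the steps that change colour are those in (a). Such a step is green for $t$ and red for $t'$ when $\varepsilon$ falls, and the reverse when $\varepsilon$ rises. Summing over $\gamma$ gives (c). ∎

### Chambers

Let $V$ be the set of families $x=(x^t)_t$ of row vectors in $\mathbb R^n$ such that, for all $t$ and $k$,
$$x^{\mu_kt}=x^tX^{-\varepsilon}_{t,k}\qquad\text{whenever }\varepsilon x^t_k\ge0. \tag{4}$$
The rules for the two directions of an edge are mutually inverse homeomorphisms. So each *chart* $x\mapsto x^t$ identifies $V$ with $\mathbb R^n$.

The *chamber* of $u$ is $K_u=\{x:x^u>0\}$, where all coordinates are required to be positive. By Lemma 1(b) and induction on the distance from $u$ to $t$,
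$$x^t=x^u(C^t_u)^{-1}\qquad\text{for }x\in K_u. \tag{5}$$
So $K_u$ is an open simplicial cone in every chart, and changes of chart are linear on its closure. On $K_u$, the coordinate $x^t_k$ is nonzero and has the sign $\varepsilon(u)$ of Lemma 1.

**Lemma 2.**

(a) *If $K_u$ meets $K_v$, then $C^u_v$ is a permutation matrix, $K_u=K_v$, and the neighbours of $u$ have the same chambers as the neighbours of $v$.*

(b) *If $C^t_v\le0$, then $-C^t_v$ is a permutation matrix and $K_v=\{x:x^t<0\}$.*

(c) *A path that is green for some base never returns to a chamber.*

*Proof.* A nonnegative integer matrix with nonnegative integer inverse is a permutation matrix.

(a) By (5), $C^u_v$ and its inverse each send some positive row vector to a positive row vector. By (SC) both are nonnegative. So $C^u_v$ is a permutation matrix $P$, and $K_u=K_v$. If $Pe_l=e_k$, then (3) gives $C^u_{\mu_lv}=C^u_{\mu_ku}P$, so $K_{\mu_lv}=K_{\mu_ku}$.

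(b) From $C^t_v\le0$, $C^t_v(C^t_v)^{-1}=I$ and (SC), we get $(C^t_v)^{-1}\le0$. So $-C^t_v$ is a permutation matrix, and (5) gives the chamber.

(c) Suppose a nonempty path $\gamma$ starts and ends in the same chamber. By Lemma 1(c), $r_t(\gamma)$ does not depend on $t$. It is positive when $t$ is the endpoint of $\gamma$, so it is positive for every base. ∎

The next lemma is needed only for parts 2 and 3 of Theorem B.

**Lemma 3 (Rotation Lemma [BHIT]).** *Let $(k,k_1,\dots,k_\ell)$ be an $r$-reddening sequence of $B_t$ with final c-matrix $-P$, and let $Pe_l=e_k$. Then $(k_1,\dots,k_\ell,l)$ is an $r$-reddening sequence of $\mu_kB_t$ with final c-matrix $-P$.*

*Proof.* Let $\gamma$ be the given path, from $t$ to $v$, and take $t'=\mu_kt$ as base. By Lemma 1, $r_{t'}(\gamma)=r+1$ and $C^{t'}_v=-X^+_{t,k}P$. The first step of $\gamma$ is now red; delete it. Column $l$ of $C^{t'}_v$ is $e_k$, so the appended step is green. By (3), it leads to $-X^+_{t,k}PX^+_{v,l}=-P$. ∎

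Finally we record what happens when a source is never mutated (compare [CL]). By (1), if a path from $t$ to $u$ never mutates at $j$, then row $j$ of $C^t_u$ is $e_j^\top$.

**Lemma 4.** *Let $j$ be a source of the quiver at $t$, and let $u$ be reached from $t$ without mutating at $j$. Write $C^t_u=(c_{kl})$. Then column $j$ of $C^t_u$ is $e_j$, and $b^u_{jl}=\sum_k b^t_{jk}c_{kl}$ for all $l$.*

*Proof.* The first claim implies the second by (2), and it holds at $t$. Suppose both hold at $u$, and let column $l\ne j$ have sign $\varepsilon$. All $b^t_{jk}$ are nonnegative, so $\varepsilon b^u_{jl}\ge0$. Hence $[\varepsilon b^u_{lj}]_+=0$, and mutation at $l$ does not change column $j$. ∎

## 3. The sets $S(u)$

Fix a seed $t_1$ and an acyclic full subquiver of its quiver. Number the vertices of the subquiver $1,\dots,p$, so that its arrows go from smaller to larger numbers. For $s\in\mathbb Z$, let $\bar s\in\{1,\dots,p\}$ be the residue of $s$ modulo $p$. Define a bi-infinite path by
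$$t_{s+1}=\mu_{\bar s}\,t_s\qquad(s\in\mathbb Z).$$
At $t_s$, the vertex $\bar s$ is a source of the subquiver. Within the subquiver, the mutation just reverses the arrows at $\bar s$.

For $x\in V$, write $x(s)=x^{t_s}$ and $y_s=x(s)_{\bar s}$. Rule (4) becomes
$$x(s+1)_{\bar s}=-y_s,\qquad x(s+1)_l=x(s)_l+|b^{t_1}_{\bar s\,l}|\min(y_s,0)\quad(l\le p,\ l\neq\bar s). \tag{6}$$
Each $y_s$ has a constant nonzero sign on each chamber. Define
$$S(u)=\{s\in\mathbb Z:\ y_s>0\text{ on }K_u\}.$$

Let $\gamma$ be any path from $u$ to $v$, and let $s\le s'$. Summing Lemma 1(c) along $t_s,\dots,t_{s'}$ gives
$$r_{t_{s'}}(\gamma)-r_{t_s}(\gamma)=\big|S(u)\cap[s,s')\big|-\big|S(v)\cap[s,s')\big|. \tag{7}$$
For a single step, each term on the left is $0$ or $1$. This proves the following.

**Lemma 5.** *One mutation changes $|S(u)\cap[s,s')|$ by at most $1$. It can increase this number only if it is red for the base $t_s$.* ∎

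## 4. Proof of Theorem B

**Proposition 6.** *Let $j\to i$ be an arrow of infinite type at $t$. Suppose a path starts in a chamber with $x^t_i,x^t_j>0$ and ends in a chamber with $x^t_i,x^t_j<0$. Then it visits a chamber with $x^t_i<0<x^t_j$.*

*Proof.* Apply Section 3 with $t_1=t$, $p=2$, $j=1$ and $i=2$. Then $y_0=-x^t_i$ and $y_1=x^t_j$. Put $w_s=|b^t_{12}|$ for odd $s$ and $w_s=|b^t_{21}|$ for even $s$. By (6), $y_{s-1}+y_{s+1}=w_s\min(y_s,0)$. Since $w_1w_2\ge4$, the numbers $z_s=\sqrt{w_s}\,y_s$ satisfy
$$z_{s-1}+z_{s+1}=\sqrt{w_1w_2}\,\min(z_s,0)\le 2z_s .$$

Thus $z$ is concave, and $S(u)$ is an interval. If $s\in S(u)$, then $z_{s-1}+z_{s+1}=0$ on $K_u$, so exactly one of $s\pm1$ lies in $S(u)$. Therefore $S(u)$ is empty or a pair $\{s,s+1\}$.

By Lemma 5, a mutation turns such a pair into a set that meets it, hence into a pair shifted by at most $1$. The path starts with $S=\{1,2\}$ and ends with $S=\{-1,0\}$. So it visits a seed with $S=\{0,1\}$, and there $x^t_i<0<x^t_j$. ∎

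Let $t$ be a seed with quiver $Q$.

**Part 1.** By Lemma 1(a), along a green path the sign of $x^t_k$ changes exactly at the c-vector $e_k$, and only from $+$ to $-$. So a green path containing $e_i$ and $e_j$ contains each once, and it satisfies the hypothesis of Proposition 6. Hence $x^t_i$ changes sign first.

**Part 2.** Suppose a maximal green sequence mutates at $j$ while $j\to i$ is of infinite type. By Lemma 3 we may assume that this is its first step, whose c-vector is $e_j$. The sign of $x^t_i$ changes later, so $e_i$ occurs later. This contradicts part 1.

**Part 3.** A maximal green sequence mutates at $j$, since otherwise row $j$ of the c-matrix would remain $e_j^\top$. By part 2, it suffices to show that $j\to i$ is of infinite type at every seed $u$ reached from $t$ without mutating at $i$ or $j$.

Starting from $t$, mutate in topological order at all vertices other than $j$ that have a directed path to $j$. These are source mutations. None is at $i$, because $Q$ is acyclic. At the resulting seed $t^*$, the vertex $j$ is a source and $b_{ji}$ is unchanged.

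The seed $u$ is also reached from $t^*$ without mutating at $i$ or $j$. So $C^{t^*}_u=(c_{kl})$ has $c_{ii}=1$, and its column $i$ is nonnegative by (SC). Lemma 4 gives
$$b^u_{ji}=\sum_k b^{t^*}_{jk}c_{ki}\ \ge\ b^{t^*}_{ji}=b^t_{ji}.$$
Since $|b^u_{ji}b^u_{ij}|=(b^u_{ji})^2d_j/d_i$, the arrow is still of infinite type. ∎

## 5. Proof of Theorem A

Apply Section 3 with $p=n$ to a seed $t_1$ whose quiver is acyclic and either Dynkin or tame. The quivers at all the $t_s$ are acyclic and have the same Cartan matrix $A$. Put $R_k=I-e_ke_k^\top A$. Then (6) reads
$$x(s+1)=\begin{cases}x(s)R_{\bar s}=x(s)-y_s\,e_{\bar s}^\top A&\text{if }y_s\le0,\\[2pt] x(s)-2y_s\,e_{\bar s}^\top&\text{if }y_s\ge0.\end{cases}\tag{8}$$

Acting on columns, the $R_k$ are integral reflections that preserve the form $DA$ and fix $\ker A$ pointwise. The lattice $\mathbb Z^n/(\mathbb Z^n\cap\ker A)$ is positive definite, so its isometry group is finite. Hence some power $\Phi^m$, with $m\ge1$, of $\Phi=R_1\cdots R_n$ acts trivially on it.

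In the Dynkin case this means $\Phi^m=I$. In the tame case it means $\Phi^m=I+\delta\nu$ for a row vector $\nu$; this is the defect formula of [DR]. Since $\Phi\delta=\delta$, we have $\nu\delta=0$, and therefore
$$\Phi^{qm}=I+q\,\delta\nu\qquad(q\in\mathbb Z). \tag{9}$$

Let $g_s\in V$ be the point with $g_s(s)=e_{\bar s}^\top$.

**Lemma 7.**

(a) *For each $s$, the set $\{y_s\ge0\}$ is the union of the closures of finitely many chambers, each having $g_s$ on an extreme ray. Every chamber $K_u$ with $s\in S(u)$ is one of these.*

(b) *In the Dynkin case, $V$ is the union of the closures of finitely many chambers.*

*Proof.* We use induction on $n$. For $n=0$, part (b) is trivial.

(a) Delete the source $\bar s$ from the quiver at $t_s$. What remains is Dynkin, so by induction the closures of finitely many of its chambers $K'$ cover $\mathbb R^{n-1}$.

Take a mutation sequence leading to such a $K'$, with c-matrix $C'$, and perform it in the full quiver from $t_s$. By the mutation rule, deleting row and column $\bar s$ from the resulting c-matrix leaves $C'$. By Lemma 4 and the sentence preceding it, this c-matrix is $(1)\oplus C'$. Its chamber, in the chart $t_s$, is $\mathbb R_{>0}\times K'$. This proves the first claim. If $s\in S(u)$, the open set $K_u$ meets one of these chambers, and so equals it by Lemma 2(a).

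(b) Suppose that $y_1,\dots,y_{mn}<0$ at some $x\in V$. Then $x(1+mn)=x(1)\Phi^m=x(1)$. Summing (8) gives $\big(\sum_{s=1}^{mn}y_se_{\bar s}^\top\big)A=0$, which is impossible because $A$ is invertible. So $V=\bigcup_{s=1}^{mn}\{y_s\ge0\}$, and (a) applies. ∎

From now on the quiver at $t_1$ is tame.

**Lemma 8.** *For every seed $u$, we have $1\le|S(u)|\le n$.*

*Proof. Upper bound.* By (8), the number $x(s)\delta$ is nonincreasing in $s$, for every $x\in V$. For $x=g_s$, it equals $\delta_{\bar s}>0$ at time $s$ and $-\delta_{\bar s}<0$ at time $s+1$. So the points $g_s$ lie on pairwise distinct rays. A chamber has $n$ extreme rays, so Lemma 7(a) gives $|S(u)|\le n$.

*The vector $\nu$ is nonzero.* Suppose $\Phi^m=I$, and take $x\in K_{t_1}$. Since $S(t_1)$ is finite, (8) gives $x(s+mn)=x(s)$ for some large $s$. The recursion (8) is invertible and $n$-periodic, so this holds for all $s$. But $1\in S(t_1)$, so $S(t_1)$ is infinite, a contradiction.

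*Lower bound.* Suppose $S(u)=\emptyset$. Since $K_u$ is open, we can choose $x\in K_u$ with $h=x(1)\delta\ne0$. By (8) and (9),
$$x(1+qmn)=x(1)+qh\nu\qquad(q\in\mathbb Z).$$
Let $k$ be the least index with $\nu_k\neq0$. Then $\nu R_l=\nu$ for $l<k$, so $y_{k+qmn}=y_k+qh\nu_k$. This is positive for some $q\in\mathbb Z$, a contradiction. ∎

We can therefore define
$$\varphi(u)=\min S(u).$$
It depends only on the chamber $K_u$.

**Lemma 9.** *There are constants $N$ and $L$ such that $\varphi$ takes each value on at most $N$ chambers, and one mutation changes $\varphi$ by at most $L$.*

*Proof.* Let $\tau$ be the label-preserving automorphism of the tree with $\tau t_1=t_{n+1}$. Then $\tau t_s=t_{s+n}$ for all $s$. Since $B_{t_{n+1}}=B_{t_1}$, we have $C^{\tau t}_{\tau u}=C^t_u$ for all $t,u$. So $\tau$ permutes the chambers, and $\varphi(\tau u)=\varphi(u)+n$.

It is thus enough to consider chambers with $1\le\varphi\le n$. They are finite in number by Lemma 7(a), and each has at most $n$ neighbouring chambers by Lemma 2(a). ∎

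**Proof of Theorem A.** Let $t$ be a seed with quiver $Q$, and let $d$ be its distance from the tame acyclic seed $t_1$. Let $\gamma$ be an $r$-reddening sequence of length $\ell$, running from $t$ to $v$. Choose $s\le1$ such that $s\le\varphi(u)$ for every seed $u$ on $\gamma$, and take $t_s$ as base.

*There are few red steps, however negative $s$ is.* By (7), Lemma 8 and Lemma 1(c),
$$r_{t_s}(\gamma)\le r_{t_1}(\gamma)+n\le r+d+n=:R .$$

*Only red steps decrease $\varphi$.* Suppose a step $u\to u'$ of $\gamma$ has $\varphi(u')<\varphi(u)$. Then the interval $[s,\varphi(u))$ meets $S(u')$ but not $S(u)$. So the step is red by Lemma 5.

Removing the red steps cuts $\gamma$ into at most $R+1$ green pieces. On each piece $\varphi$ is nondecreasing, and by Lemma 2(c) no chamber repeats. So a piece on which $\varphi$ rises by $\Delta$ contains at most $N(\Delta+1)$ seeds. Each red step lowers $\varphi$ by at most $L$, so the rises sum to at most $\varphi(v)-\varphi(t)+LR$. Hence
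$$\ell+1\ \le\ N\Big(\varphi(v)-\varphi(t)+(L+1)(r+d+n)+1\Big). \tag{10}$$
By Lemma 2(b), $K_v=\{x:x^t<0\}$, so $\varphi(v)$ does not depend on $\gamma$. Thus (10) is the required linear bound. ∎

**Remarks.**

1. For the Kronecker quiver, $N=L=1$, $d=0$, $n=2$ and $\varphi(v)-\varphi(t)=-2$. Then (10) reads $\ell\le2r+2$, which is attained for every $r$.
2. Theorem A also holds when the acyclic quiver is a disjoint union of tame and Dynkin quivers. A reddening sequence is then a shuffle of reddening sequences of the components, with the same colours. A Dynkin component has finitely many chambers by Lemmas 7(b) and 2(a), so Lemma 2(c) gives a linear bound for it.
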